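\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{algorithm2e}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\search}{search}
\newcommand{\cC}{\mathcal{C}}

\title{Factor-Two Budget and Profit Approximations\\ for Spanning Tree Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give deterministic polynomial time $2$-approximation algorithms for two forms of minimum
spanning tree interdiction. The budget problem asks for the cheapest set of edges whose removal
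increases the weight of a minimum spanning tree by a prescribed amount. The profit problem asks
for the largest increase at a prescribed cost. The best previous guarantee for either problem was
$O(\log n)$, due to Ostrovsky, Rabani, and Siman Tov. We also obtain a $2$-approximation for
maximizing the total weight of the remaining tree, where the best previous factor was
$2+\varepsilon$. Under the Small Set Expansion Hypothesis, no constant below $2$ is achievable
for any of the three problems.

The algorithm rounds a Lagrangian relaxation. The rounding loses a factor of $2$ and an additive
term, which is proportional to the longest range of weights over which a single removed edge
matters. If the optimum is far from the Lagrangian bound, the gap pays for the additive term.
Otherwise, the dual solution supplies spanning forests from which whole cuts of the optimum can be
guessed exactly, and a constant number of these cuts pay for it.
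\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Problem statement and results.}
Let $G$ be an undirected graph on $n$ vertices in which every edge has a weight and a removal cost.
The \emph{profit} $p_G(F)$ of a set of edges $F$ is the amount by which removing $F$ increases the
weight of a minimum spanning tree, and $c(F)$ denotes the cost of $F$. In the \emph{budget problem}
one minimizes $c(F)$ subject to $p_G(F)\ge\Delta$. In the \emph{profit problem} one maximizes
$p_G(F)$ subject to $c(F)\le B$. Ostrovsky, Rabani, and Siman Tov~\cite{ORS25} gave
$O(\log n)$-approximation algorithms for both. To our knowledge these were the best guarantees known.

We reduce both factors to $2$, using a single deterministic polynomial time algorithm
(Theorem~\ref{thm:main}). Given a bound $b$, it returns a set $X$ of cost at most $b$ such that
\[
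p_G(X)\ \ge\ \min\left\{1,\frac{b}{2c(F)}\right\}\cdot p_G(F)
\qquad\text{for every nonempty $F$ with $c(F)\le b$.}
\]
Thus $X$ has at least the profit of every solution of cost $b/2$, and at least half the profit of every
solution of cost $b$. The second statement also gives a $2$-approximation for the classical
\emph{total weight problem}, in which the objective is the weight of the remaining tree. This improves
on the recent factor of $2+\varepsilon$ of Luo, Wang, Wang, and Yu~\cite{LWWY26}.

Known hardness results imply that the factor $2$ is optimal for all three problems, assuming the
Small Set Expansion Hypothesis and $\mathrm{P}\ne\mathrm{NP}$ (Theorem~\ref{thm:hard}). The running time of
our algorithm is a fixed polynomial, but of very large degree. A version without enumeration still
approximates both the budget and the profit within a constant factor (Theorem~\ref{thm:fast}).

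\paragraph{Motivation.}
Interdiction measures how much an optimal structure can be damaged with limited means. An approximation
of the total weight may say nothing about this damage: if the best attack raises the weight of the
tree by ten percent, then removing no edges is already a $1.1$-approximation. The budget and profit
objectives do not have this defect. When there is only one relevant weight threshold, the budget problem
is minimum $k$-cut, which has a $2$-approximation~\cite{SV95}. Our results show that allowing
arbitrarily many thresholds does not make the approximation factor any worse.

\paragraph{Related work.}
The total weight problem is NP-hard~\cite{LC93}. Frederickson and Solis-Oba~\cite{FS99} gave a
logarithmic approximation, Zenklusen~\cite{Zen15} a $14$-approximation, and Linhares and
Swamy~\cite{LS17} a $4$-approximation. Luo et al.~\cite{LWWY26} obtained the factor $2+\varepsilon$ in
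time $N^{O(1/\varepsilon)}$, where $N$ is the input length. The case of two distinct weights captures
budgeted graph disconnection, studied in~\cite{EKLN07}.

The constant factor algorithms share a framework, which we also use. The weight of the remaining tree
is a super-modular function of the removed set, so the Lagrangian relaxation of the cost constraint can be
solved exactly, and it yields two nested sets, one on each side of the bound~\cite{Zen15}. For $k$-cut
this approach appears in~\cite{Bar00,RS08}. Linhares and Swamy interpolate between the two sets using the
laminar family of components that the larger set creates. They lose a factor of $2$ because an edge has two
ends, and they lose in addition the value of one chain in the family. Luo et al.\ pay for this chain by
enumerating initial cuts that force heavy edges into the tree. In both papers the chain is charged to the
total weight of the tree, which can be arbitrarily larger than the profit. An example in~\cite{ORS25}
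shows that the algorithm of~\cite{LS17} indeed gives no guarantee on the profit. The algorithms
of~\cite{ORS25} instead remove partial cuts greedily, and their logarithmic factor comes from covering an
optimal solution by partial cuts that overlap.

Recovering a cut from a tree that crosses it only a few times is the idea behind the minimum cut algorithm of
Karger~\cite{Kar00} and the $k$-cut algorithm of Thorup~\cite{Tho08}. Chekuri, Quanrud, and
Xu~\cite{CQX20} obtain such trees from the dual of the $k$-cut linear program, and~\cite{LWWY26} builds on
their enumeration. The hardness of $k$-cut under the Small Set Expansion Hypothesis~\cite{RS10} is due to
Manurangsi~\cite{Man18}. The corresponding hardness of the total weight problem is proved
in~\cite{LWWY26}, using a result of Aissi, Attias, Chen, and Ravi~\cite{AACR22}.

\paragraph{Our techniques.}
A removed edge $e$ affects the tree only over a range of weights. The range begins at the weight of $e$ and
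ends when the endpoints of $e$ are reconnected. We call its length the lifetime of $e$, and we bound
lifetimes by giving each edge a heavier parallel copy that cannot be removed. Our first step is a rounding
theorem whose additive loss is $O(L)$ when all lifetimes are at most $L$, however long the chains of the
laminar family are. A long chain forces the presence of edges that we pay for only once, and the savings
cover the chain.

It remains to gain $O(L)$. We are done if the optimum is worse than the Lagrangian bound by a
large multiple of $L$. Otherwise, take an edge that is responsible for the value of $L$. If its lifetime in the
optimum is at most $L/2$, we tighten its bound at no loss. If not, then some forest of the dual solution
becomes nearly acyclic when the components of the optimum are contracted. Hence it crosses some cut of the
optimum $O(1)$ times, even if the optimum has many components and the cut is far from minimum. We
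guess this cut and solve the relaxation again. Guessed cuts do not suffer the factor of $2$, and we show
that a constant number of them pay for the additive loss.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the notation and the relaxation. Section~\ref{sec:round} proves the rounding
theorem, and Section~\ref{sec:cuts} shows how to list cuts of the optimum. Section~\ref{sec:search}
describes the algorithm. Its analysis is completed in Section~\ref{sec:budget} for the budget
problem and in Section~\ref{sec:profit} for the profit problem. Section~\ref{sec:remarks} contains the lower bound
and the faster algorithm.

\section{Preliminaries}\label{sec:prelim}

The lemmas in this section are standard, and their proofs are in Appendix~\ref{appendix:A}.

The input $G=(V,E)$ is a connected multigraph without loops, with $n\ge2$ vertices and $m$ edges. The weights
are non-negative rationals and the costs are positive rationals. After scaling, we have
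$w:E\to\{0,1,\dots,W\}$ and $c:E\to\{1,2,\dots\}$. For a weighted graph $H$ on $V$, let $\MST(H)$ be the
weight of a minimum spanning tree, which is $\infty$ if $H$ is disconnected. For connected $H$ put
$p_H(X)=\MST(H\setminus X)-\MST(H)$. Let $\kappa(H)$ be the number of components of $H$. For real
$\theta\ge0$, let $H_\theta$ be the spanning subgraph formed by the edges of weight at most $\theta$. A minimum
spanning tree of $H$ has $\kappa(H_\theta)-1$ edges heavier than $\theta$, so
\begin{equation}\label{eq:integral}
p_H(X)=\int_0^\infty\bigl(\kappa(H_\theta\setminus X)-\kappa(H_\theta)\bigr)\,d\theta .
\end{equation}
An edge \emph{crosses} $S\subseteq V$ if exactly one of its endpoints is in $S$.

\begin{lemma}[{\cite[Lemma 2]{ORS25}}]\label{lm:cut}
Suppose that an edge $e$ of a connected graph $H$ crosses $S$, and that $X$ contains every edge of $H$ of weight
less than $\theta$ that crosses $S$. Then $p_H(X)\ge\theta-w(e)$.
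\end{lemma}

A \emph{delay vector} $a$ assigns to each $e\in E$ an integer $a(e)$ with $0\le a(e)\le W-w(e)$. The graph
$G^a$ is obtained from $G$ by adding, for each $e\in E$, a parallel \emph{backup edge} of weight $w(e)+a(e)$.
Backup edges are never removed. We write $f_a(X)=p_{G^a}(X)$ for $X\subseteq E$.

\begin{lemma}\label{lm:backup}
The function $f_a$ is finite, super-modular, and non-decreasing, and $0\le f_a\le p_G$. If $a'\le a$, then
$f_{a'}\le f_a$. For all $X,Y\subseteq E$ we have
$f_a(Y\cup X)-f_a(Y)=p_{G^a\setminus Y}(X\setminus Y)$.
\end{lemma}

A \emph{state} is a pair $(D,a)$, where $D\subseteq E$ is a set of edges that we have decided to remove and $a$
is a delay vector. For $\lambda\ge0$, the \emph{Lagrangian problem} of the state is
\begin{equation}\label{eq:lagrange}
M=\max\{f_a(X)-\lambda c(X):\ D\subseteq X\subseteq E\}.
\end{equation}

\begin{lemma}[cf.~\cite{Zen15,LS17}]\label{lm:bipoint}
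Given a state $(D,a)$ and $b$ with $c(D)\le b<c(E)$, one can compute in polynomial time a rational
$\lambda\ge0$ and two maximizers $R_1\subset R_2$ of~\eqref{eq:lagrange} with $c(R_1)\le b<c(R_2)$.
\end{lemma}

We use Edmonds' min-max theorem in its algorithmic form. Let $h$ be a set function on a finite set $U$, and
let $\pi$ be a linear order of $U$. For $e\in U$ put $y^\pi(e)=h(P\cup\{e\})-h(P)$, where $P$ is the set of
elements that precede $e$ in $\pi$.

\begin{theorem}[\cite{Edm70,GLS81,Sch00}]\label{thm:edmonds}
Let $h$ be a rational super-modular function with $h(\emptyset)=0$, given by a value oracle. One can compute in
polynomial time a maximizer of $h$, a list of linear orders $\pi$ of $U$, and a convex combination $y$ of their vectors
$y^\pi$, such that $\sum_{e\in U}\max\{y(e),0\}=\max_{X\subseteq U}h(X)$.
\end{theorem}

\section{An Algorithm for Short Lifetimes}\label{sec:round}

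In this section we extract a set of any prescribed cost from a set of maximum profit to cost ratio.
Throughout the paper, $\gamma=26$.

\begin{theorem}\label{thm:round}
Let $H$ be a connected weighted graph, let $R$ be a set of its edges with positive costs, and let
$\lambda,L\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $p_H(X)\le\lambda c(X)$ for every $X\subseteq R$, with equality for $X=R$; and
\item[(ii)] the endpoints of every $e\in R$ are connected in $H_{w(e)+L}\setminus R$.
\end{enumerate}
Given $0\le\beta<c(R)$, one can compute in polynomial time a set $X\subseteq R$ with
\[
c(X)\le\beta\qquad\text{and}\qquad p_H(X)\ge\frac{\lambda\beta}{2}-\gamma L .
\]
\end{theorem}

For $\beta=0$ we take $X=\emptyset$, so assume that $\beta>0$.

\paragraph{The tree of components.}
We start from the laminar family used in~\cite{LS17}. Let $\theta_1<\dots<\theta_d$ be the distinct weights
in $H$. A \emph{node} is a pair $x=(A,j)$, where $A$ is a component of $H_{\theta_j}\setminus R$. We put
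$\lev(x)=\theta_j$. For $j<d$, the parent of $x$ is the node $(A',j+1)$ with $A\subseteq A'$, the
\emph{interval} of $x$ is $[\theta_j,\theta_{j+1})$, and the \emph{length} $|x|$ is the length of this interval. By~(ii),
$H\setminus R$ is connected, so the nodes form a tree with root $(V,d)$. The nodes on a path towards the root
have disjoint intervals.

Let $\partial x\subseteq R$ be the set of edges of $H_{\theta_j}$ that cross $A$. A set $X$ \emph{covers} $x$ if
$\partial x\subseteq X$. Fix an order of $V$. Call $x$ \emph{active} if $A$ does not contain the first vertex of the
component of $H_{\theta_j}$ in which $A$ lies. An active node has $\partial x\neq\emptyset$. If $X\subseteq R$
covers $x$, then $A$ is a component of $H_{\theta_j}\setminus X$. Moreover, the first vertices of the components of $H_{\theta_j}$
lie in $\kappa(H_{\theta_j})$ distinct components of $H_{\theta_j}\setminus X$, none of which comes from an active node.
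So~\eqref{eq:integral} gives
\begin{equation}\label{eq:cover}
p_H(X)\ \ge\sum_{x\text{ active, covered by }X}|x|\qquad\text{for all }X\subseteq R,
\end{equation}
with equality for $X=R$.

Each $e=\{u,v\}\in R$ has two \emph{halves} $(e,u)$ and $(e,v)$, each of cost $c(e)$. The half $(e,u)$ is
\emph{born} at the node of level $w(e)$ whose set contains $u$. Let $\hat e$ be the lowest common ancestor of
the birth nodes of the two halves. By~(ii), $\lev(\hat e)\le w(e)+L$. If $e\in\partial x$, then exactly one half of
$e$ is born in the subtree of $x$, and we say that $x$ \emph{needs} this half. In this case $x$ lies strictly
below $\hat e$, and
\begin{equation}\label{eq:interval}
\text{the interval of $x$ is contained in }[w(e),\lev(\hat e)]\subseteq[w(e),w(e)+L].
\end{equation}

\paragraph{Dividing the tree into regions.}
Put $\eta=\beta/8$, and process the nodes from the leaves up. The \emph{load} of a node is the cost of the halves
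born at it, plus the loads of those of its children that are not breaks. The node is a \emph{break} if its load exceeds
$\eta$. Let $\nu$ be the number of breaks. Each half contributes to the load of at most one break, so
\begin{equation}\label{eq:breaks}
\nu\eta\le2c(R).
\end{equation}
Now detach every break from its children, and call the resulting subtrees \emph{regions}. Halves that are born at
breaks are discarded. Every other half is \emph{assigned} to the region of its birth node. The halves assigned to
a region cost at most $\eta$ in total: either the region is a single break, or their cost is the load of its top node.

An active node is \emph{good} if all the halves that it needs are assigned to its own region. For a region $Q$, let
$E_Q$ be the set of edges with at least one half assigned to $Q$, and let $I_Q$ be the set of edges with both halves
assigned to $Q$. Put $c_Q=c(E_Q)$ and $i_Q=c(I_Q)$, so that $c_Q+i_Q\le\eta$. Let $p_Q$ be the total length of the
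good nodes of $Q$, and let $\nu_Q$ be the number of breaks in $Q$. Since $E_Q$ covers all the good nodes of $Q$,
\eqref{eq:cover} and~(i) give $p_Q\le\lambda c_Q$. From now on we ignore regions with $c_Q=0$.

\begin{claim}\label{cl:good}
$\sum_Qp_Q\ge\lambda c(R)-\nu L$.
\end{claim}

\begin{proof}
The active nodes have total length $p_H(R)=\lambda c(R)$. Let $x$ be active but not good. Then $x$ needs a half
of some edge $e$ such that the path from its birth node to $x$, ends included, contains a break $z$. As
$w(e)\le\lev(z)\le\lev(x)$, the interval of $x$ is contained in $[\lev(z),\lev(z)+L]$ by~\eqref{eq:interval}.
Also, $x$ is on the path from $z$ to the root. Each break therefore accounts for nodes of total length at most $L$.
\end{proof}

The next claim bounds the length of a chain by the cost of the edges that have both halves in the region.

\begin{claim}\label{cl:chain}
On any path towards the root, the good nodes of $Q$ have total length at most
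\[
h_Q=\lambda i_Q+L+2L\nu_Q .
\]
\end{claim}

\begin{proof}
By~\eqref{eq:cover} and~(i), the good nodes covered by $I_Q$ have total length at most $\lambda i_Q$. Any other
good node $x$ of $Q$ has an edge $e\in\partial x\setminus I_Q$. The half of $e$ that $x$ needs is assigned to $Q$,
so the other half is not.

Suppose that $\hat e\notin Q$. Then $\hat e$ is strictly above the top node of $Q$. Let $t$ be the level of the parent of
that top node. We have $t\le\lev(\hat e)\le w(e)+L$, so the interval of $x$ lies in $[w(e),t]\subseteq[t-L,t]$.

Suppose instead that $\hat e\in Q$. The path from $\hat e$ down to the birth node of the other half of $e$ must contain
a break. The highest such break $z$ belongs to $Q$, and $w(e)\le\lev(z)\le w(e)+L$. By~\eqref{eq:interval}, the
interval of $x$ lies in $[\lev(z)-L,\lev(z)+L]$.

So the intervals of all these nodes lie in a set of measure at most $L+2L\nu_Q$, and on a single path they are disjoint.
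\end{proof}

\begin{claim}\label{cl:partial}
Given $0\le t\le c_Q$, one can compute in polynomial time a set $X\subseteq E_Q$ of cost at most $t$ that covers
good nodes of $Q$ of total length at least $\frac{t}{c_Q}\,p_Q-\lambda i_Q-h_Q$.
\end{claim}

\begin{proof}
Put $o_Q=c_Q+i_Q$. Lay out the halves assigned to $Q$ around a circle of circumference $o_Q$, in depth-first
order of their birth nodes, giving each half an arc as long as its cost. For a good node $x$ of $Q$, let
$\block(x)$ be the set of these halves that are born in the subtree of $x$. This set is contiguous, and it contains
all the halves that $x$ needs. Each half is in the blocks of nodes on one path towards the root. Hence
Claim~\ref{cl:chain} gives $\sum_x|x|\cdot c(\block(x))\le o_Qh_Q$, where the sum is over the good nodes of $Q$.

Choose a uniformly random arc of length $t$, and let $X$ consist of the edges that have a half entirely inside it. Then
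$c(X)\le t$, and $X$ covers $x$ with probability at least $(t-c(\block(x)))/o_Q$. The expected covered length is
therefore at least $\frac{t}{o_Q}p_Q-h_Q$. Furthermore,
\[
\left(\frac{t}{c_Q}-\frac{t}{o_Q}\right)p_Q\ \le\ \frac{i_Q}{o_Q}\,p_Q\ \le\ \lambda i_Q .
\]
To find a suitable arc, it is enough to try the arcs that begin where a half begins.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:round}}
Put $I=\sum_Qi_Q$ and $\Lambda=2c(R)-I$. Then $\beta<c(R)\le\Lambda$. Also $\sum_Qc_Q\le\Lambda$, because
$\sum_Q(c_Q+i_Q)\le2c(R)$. On a circle of circumference $\Lambda$, give each region $Q$ its own arc of length $c_Q$.

For an arc $Z$ of length $\beta$, let $t_Q$ be the length of its intersection with the arc of $Q$. If $t_Q=c_Q$, take
all of $E_Q$. If $0<t_Q<c_Q$, say that $Q$ is \emph{split}, and take the set given by Claim~\ref{cl:partial} for $t=t_Q$. The
union $X$ of these sets costs at most $\sum_Qt_Q\le\beta$. By~\eqref{eq:cover},
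\[
p_H(X)\ \ge\ \Phi(Z):=\sum_Q\frac{t_Q}{c_Q}\,p_Q-\sum_{Q\text{ split}}\bigl(2\lambda i_Q+L+2L\nu_Q\bigr).
\]
Let $Z$ be uniformly random. Then $\mathbb{E}[t_Q]=\beta c_Q/\Lambda$. A region $Q$ is split exactly when an
endpoint of $Z$ is in the interior of its arc, which has probability at most $2c_Q/\Lambda\le2\eta/\Lambda$. Using
Claim~\ref{cl:good} and $c(R)=(\Lambda+I)/2$, we get
\begin{align*}
\mathbb{E}[\Phi(Z)]
&\ge\frac{\beta}{\Lambda}\bigl(\lambda c(R)-\nu L\bigr)-2L-\frac{2\eta}{\Lambda}\bigl(2\lambda I+2L\nu\bigr)\\
&=\frac{\lambda\beta}{2}+\frac{\lambda I}{\Lambda}\left(\frac{\beta}{2}-4\eta\right)
-\left(2+\frac{(\beta+4\eta)\nu}{\Lambda}\right)L .
\end{align*}
The middle term vanishes, as $\beta=8\eta$. By~\eqref{eq:breaks},
$(\beta+4\eta)\nu=12\eta\nu\le24c(R)\le24\Lambda$. Hence $\mathbb{E}[\Phi(Z)]\ge\lambda\beta/2-26L$.

Finally, consider the positions of $Z$ at which one of its endpoints is an endpoint of the arc of a region. Between
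consecutive such positions $\Phi$ is linear, and at each of them $\Phi$ is at least its one-sided limits. So one of these
positions maximizes $\Phi$, and we try them all.
\end{proofof}

We apply the theorem to the output $\lambda,R_1,R_2$ of Lemma~\ref{lm:bipoint}. Choose an edge of
$R_2\setminus R_1$ with the largest delay, call it the \emph{pivot}, and let $L$ be its delay.

\begin{corollary}\label{cor:round}
Given a state $(D,a)$ and $b$ with $c(D)\le b<c(E)$, one can compute in polynomial time a set $X$ with
$R_1\subseteq X\subseteq E$, $c(X)\le b$, and
\[
p_G(X)\ \ge\ f_a(R_1)+\frac{\lambda}{2}\bigl(b-c(R_1)\bigr)-\gamma L .
\]
\end{corollary}

\begin{proof}
Take $H=G^a\setminus R_1$, $R=R_2\setminus R_1$, and $\beta=b-c(R_1)$. Condition~(i) holds because $R_1$ and $R_2$ both
maximize~\eqref{eq:lagrange}, and the backup edges ensure~(ii). Add $R_1$ to the set given by
Theorem~\ref{thm:round}, and use Lemma~\ref{lm:backup}.
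\end{proof}

\section{Listing Cuts of the Optimum}\label{sec:cuts}

Let $F\subseteq E$ be a set for which $G\setminus F$ is connected. The \emph{lifetime} $\ell(e)$ of $e\in E$, with
respect to $F$, is the least $t\ge0$ such that the endpoints of $e$ are connected in $G_{w(e)+t}\setminus F$. It is an
integer, it is at most $W-w(e)$, and it is $0$ for $e\notin F$.

A state $(D,a)$ is \emph{consistent} with $F$ if $D\subseteq F$ and $a\ge\ell$. When $a\ge\ell$, a backup edge of weight at
most $\theta$ joins two vertices that are already connected in $G_\theta\setminus F$. Hence
\begin{equation}\label{eq:consistent}
\text{$G^a_\theta\setminus F$ and $G_\theta\setminus F$ have the same components for all $\theta$, and $f_a(F)=p_G(F)$.}
\end{equation}
The following theorem says that if $F$ nearly solves the Lagrangian problem, then every edge of long lifetime lies
in a subset of $F$ that we can list.

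\begin{theorem}\label{thm:cuts}
Given a state $(D,a)$ and $\lambda\ge0$, one can compute in polynomial time a family $\cC(D,a,\lambda)$ of subsets of
$E\setminus D$ with the following property. Suppose that $(D,a)$ is consistent with $F$, and put
$\sigma=M-\bigl(p_G(F)-\lambda c(F)\bigr)$, where $M$ is given by~\eqref{eq:lagrange}. For every $e\in F\setminus D$ with
$\ell(e)>\sigma/(4\gamma)$, the family contains a set $C\subseteq F$ such that
\begin{equation}\label{eq:gain}
f_{a'}(Y\cup C)-f_{a'}(Y)\ \ge\ \frac{\ell(e)}{2}
\end{equation}
for every delay vector $a'\ge\ell$ and every $Y$ with $D\subseteq Y\subseteq E\setminus\{e\}$.
\end{theorem}

\paragraph{Constructing the family.}
Let $H=G^a\setminus D$. Apply Theorem~\ref{thm:edmonds} to $h(X)=p_H(X)-\lambda c(X)$ on the ground set
$E\setminus D$. For each order $\pi$ in the resulting list and each $\theta\ge0$, build a spanning forest $T^\pi_\theta$ of
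$H_\theta$ greedily, scanning first the backup edges of $H_\theta$ and then its other edges in the reverse of the order
$\pi$. There are at most $2m+1$ distinct graphs $H_\theta$.

For each $J\subseteq T^\pi_\theta$ with $|J|\le8\gamma$, form the set of edges of $H_\theta$ whose endpoints are joined in
$T^\pi_\theta$ by a path with an odd number of edges from $J$. Put this set in $\cC(D,a,\lambda)$ if it contains no backup
edge. The family has polynomial size, as $\gamma$ is a constant. Note that if $J$ consists of the edges of $T^\pi_\theta$ that
cross a set $S$, then the set we form consists of the edges of $H_\theta$ that cross $S$.

For $F$ as in the theorem, define the \emph{excess}
\[
\xi^\pi_\theta=|T^\pi_\theta\cap F|-\kappa(H_\theta\setminus F)+\kappa(H_\theta).
\]

\begin{claim}\label{cl:excess}
Some order $\pi$ in the list satisfies $\int_0^\infty\xi^\pi_\theta\,d\theta\le\sigma$.
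\end{claim}

\begin{proof}
Let $P$ be the set of edges that precede $e$ in $\pi$. The edge $e$ is in $T^\pi_\theta$ exactly when removing it from
$H_\theta\setminus P$ increases the number of components. By~\eqref{eq:integral}, the set of such $\theta$ has measure
$p_H(P\cup\{e\})-p_H(P)=y^\pi(e)+\lambda c(e)$. Summing over $e\in F'=F\setminus D$ gives
\[
\int_0^\infty\xi^\pi_\theta\,d\theta=y^\pi(F')+\lambda c(F')-p_H(F')=y^\pi(F')-h(F').
\]
The convex combination $y$ in Theorem~\ref{thm:edmonds} has $y(F')\le\max h$, so $y^\pi(F')\le\max h$ for some $\pi$ in
the list. By Lemma~\ref{lm:backup} and~\eqref{eq:consistent}, $\max h-h(F')=\sigma$.
\end{proof}

\begin{claim}\label{cl:few}
The excess $\xi^\pi_\theta$ is non-negative. If $u$ and $v$ are connected in $H_\theta$ but not in $H_\theta\setminus F$, then
there is a union $S$ of components of $H_\theta\setminus F$, with $u\in S$ and $v\notin S$, that is crossed by at most
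$\xi^\pi_\theta+1$ edges of $T^\pi_\theta$.
\end{claim}

\begin{proof}
Let $\Gamma$ be the multigraph, possibly with loops, whose vertices are the components of $H_\theta\setminus F$ and whose edges
are those of $T^\pi_\theta\cap F$. The other edges of $T^\pi_\theta$ lie inside the vertices of $\Gamma$. Since $T^\pi_\theta$ is a spanning
forest of $H_\theta$, the multigraph $\Gamma$ has $\kappa(H_\theta)$ components. So exactly $\xi^\pi_\theta$ edges of $\Gamma$ lie
outside a spanning forest of $\Gamma$. Take such a forest, and delete one edge of its path between the vertices that contain $u$ and
$v$. Let $S$ be the union of the vertices of the resulting tree on the side of $u$. The only edges of $T^\pi_\theta$ that can cross
$S$ are the deleted edge and the $\xi^\pi_\theta$ edges of $\Gamma$ outside the forest.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cuts}}
Take $\pi$ from Claim~\ref{cl:excess}, and let $e=\{u,v\}$. As the excess is non-negative, there is a $\theta$ with
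\[
w(e)+\frac{\ell(e)}{2}\le\theta<w(e)+\ell(e)\qquad\text{and}\qquad\xi^\pi_\theta\le\frac{2\sigma}{\ell(e)}<8\gamma .
\]
The edge $e$ belongs to $H_\theta$. By~\eqref{eq:consistent}, the components of $H_\theta\setminus F$ are those of
$G_\theta\setminus F$, so $u$ and $v$ lie in different ones. Take $S$ from Claim~\ref{cl:few}, and let $C$ be the set of edges of
$H_\theta$ that cross $S$. Then $C\subseteq F$. At most $8\gamma$ edges of $T^\pi_\theta$ cross $S$, so $C\in\cC(D,a,\lambda)$.

Now let $a'\ge\ell$ and $D\subseteq Y\subseteq E\setminus\{e\}$. Since $S$ is a union of components of $G_\theta\setminus F$, no backup
edge of $G^{a'}_\theta$ crosses $S$. So every edge of $G^{a'}_\theta\setminus Y$ that crosses $S$ is in $C$, and $e$ is one of them.
Lemma~\ref{lm:cut}, applied to $G^{a'}\setminus Y$, gives $f_{a'}(Y\cup C)-f_{a'}(Y)\ge\theta-w(e)\ge\ell(e)/2$.
\end{proofof}

\section{The Search Algorithm}\label{sec:search}

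We are given a bound $b>0$. If $G$ has a cut of cost at most $b$, we return it, and the profit is infinite. Otherwise
$b<c(E)$, and no set of cost at most $b$ disconnects $G$. In this case we put $K=64\gamma$ and $a_0(e)=W-w(e)$, and
we call $\search(\emptyset,a_0,K)$, given in Algorithm~\ref{alg:search}. We return the recorded set with the largest profit $p_G$.

\begin{algorithm}[ht]
\SetAlgoLined
\LinesNumbered
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{a state $(D,a)$ with $c(D)\le b$, and an integer $k\ge0$}
compute $\lambda$, $R_1$, $R_2$ by Lemma~\ref{lm:bipoint}\;
$e\gets$ the pivot, $L\gets a(e)$\;
record the set $X$ given by Corollary~\ref{cor:round}\;
\If{$L>0$ and $k>0$}{
  $a'\gets a$, $a'(e)\gets\lfloor L/2\rfloor$\;
  $\search(D,a',k)$\tcp*{halving step}
  \For{$C\in\cC(D,a,\lambda)$ with $c(D\cup C)\le b$}{
    $\search(D\cup C,a,k-1)$\tcp*{cut step}
  }
}
\caption{The procedure $\search(D,a,k)$}\label{alg:search}
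\end{algorithm}

\begin{theorem}\label{thm:main}
The algorithm runs in deterministic polynomial time. It returns a set $X$ with $c(X)\le b$ such that
\[
p_G(X)\ \ge\ \min\left\{1,\frac{b}{2c(F)}\right\}\cdot p_G(F)
\]
for every nonempty $F\subseteq E$ with $c(F)\le b$.
\end{theorem}

All recorded sets cost at most $b$. To prove the bound on the profit, we may assume that $G$ has no cut of cost at
most $b$. Fix $F$, let $\ell$ denote lifetimes with respect to $F$, and put
\[
\Delta=p_G(F),\qquad B=\max\{c(F),b/2\},\qquad\alpha=\frac{b}{2B}\in\left[\frac12,1\right].
\]
We have to show that some recorded set has profit at least $\alpha\Delta$. From here until the proof of the theorem is completed in
Section~\ref{sec:profit}, \emph{we assume for contradiction that every recorded set has profit less than $\alpha\Delta$.}

Consider a call whose state $(D,a)$ is consistent with $F$. Define its \emph{slack} by
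\begin{equation}\label{eq:slack}
s=M+\lambda B-\Delta=f_a(R_1)+\lambda\bigl(B-c(R_1)\bigr)-\Delta .
\end{equation}
Since $c(F)\le B$, we have $s\ge\sigma\ge0$, where $\sigma$ is as in Theorem~\ref{thm:cuts}.

\begin{lemma}\label{lm:fail}
In every call with a consistent state, $L>0$, $\lambda>0$, and $s<2\gamma L$. If $\alpha\ge3/4$, then
$\lambda c(R_1)<4\gamma L$. If $\alpha\le3/4$, then $f_a(R_1)<4\gamma L$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slack}, $\alpha\Delta=\alpha f_a(R_1)-\alpha\lambda c(R_1)+\lambda b/2-\alpha s$. The bound in
Corollary~\ref{cor:round} is less than this quantity, which means that
\[
(1-\alpha)f_a(R_1)+\left(\alpha-\frac12\right)\lambda c(R_1)+\alpha s\ <\ \gamma L .
\]
All three terms on the left are non-negative. This gives every assertion except $\lambda>0$. If $\lambda=0$, then
$f_a(R_1)\ge\Delta$ by~\eqref{eq:slack}, so the recorded set, which contains $R_1$, has profit at least $\Delta$.
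\end{proof}

\paragraph{A consistent path.}
We follow a path of calls with consistent states, beginning with $(\emptyset,a_0)$. In a call with $k>0$, say that an edge
is \emph{eligible} if it belongs to $F\setminus D$ and its lifetime exceeds $L/2$. By Lemma~\ref{lm:fail}, the lifetime of
an eligible edge $e'$ exceeds $\sigma/(4\gamma)$. So Theorem~\ref{thm:cuts} provides a set $C(e')\subseteq F\setminus D$ in
$\cC(D,a,\lambda)$ that satisfies~\eqref{eq:gain} for $e'$.

The pivot is not in $D$, because $D\subseteq R_1$. If the pivot is not eligible, its lifetime is therefore at most $\lfloor L/2\rfloor$, and we take the
halving step. If the pivot is eligible, we choose an eligible edge $e'$, not necessarily the pivot, and take the cut step for
$C(e')$. This step exists because $c(D\cup C(e'))\le c(F)\le b$. In both cases the new state is consistent. The rule for choosing $e'$ depends
on $\alpha$, and it is given in the next two sections.

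Only finitely many halving steps are possible, and $L>0$ in every call on the path. So the path makes $K$ cut steps.
Number the calls that make them $1,\dots,K$. In call $i$, write $(D_i,a_i)$ for the state, $f_i$ for $f_{a_i}$, and $Y_i$ for the
set $R_1$. Write $e_i$ for the pivot, and define $\lambda_i$, $L_i$, $M_i$, $s_i$, and $C_i(\cdot)$ in the same way. Let $C_i$ be
the set that is added in call $i$. Then
\[
a_1\ge\dots\ge a_K\ge\ell,\qquad D_i=C_1\cup\dots\cup C_{i-1}\subseteq Y_i,\qquad e_i\in F\setminus Y_i,\qquad\ell(e_i)>L_i/2,
\]
and $C_1,\dots,C_K$ are disjoint subsets of $F$. We will show that such a path cannot exist.

\paragraph{Running time.}
A path of calls contains at most $K$ cut steps and at most $q=m\lceil\log_2(W+1)\rceil$ halving steps. A call has only one
halving child. It is therefore determined by at most $K$ choices of a set, and by the numbers of halving steps before,
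between, and after them. If $q'$ bounds the size of the families $\cC(D,a,\lambda)$, there are at most $((q+1)(q'+1))^{K+1}$
calls, and each takes polynomial time. The total is $N^{O(\gamma^2)}$ for input length $N$. We have not tried to optimize
the exponent.

\section{Budget Approximation}\label{sec:budget}

In this section we treat the case $\alpha>3/4$, which is the one needed for the budget problem.

\begin{lemma}\label{lm:budget}
If $\alpha>3/4$, then some recorded set has profit at least $\alpha\Delta$.
\end{lemma}

In each cut step we choose the eligible edge $e'$ for which $C(e')$ is \emph{most expensive}. Put $r_i=L_i/\lambda_i$. This is the scale of
the rounding loss of call $i$, measured in units of cost. By Lemma~\ref{lm:fail},
\begin{equation}\label{eq:cheap}
c(D_i)\le c(Y_i)<4\gamma r_i .
\end{equation}
To contradict this, we must show that earlier cuts are expensive relative to later values of $r_i$.

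\begin{claim}\label{cl:expensive}
If $i\le t$ and $L_i\le L_t$, then $c(C_i)>r_t/4$. In particular, $c(C_i)>r_i/4$ for every $i$.
\end{claim}

\begin{proof}
We have $e_t\in F\setminus D_i$ and $\ell(e_t)>L_t/2\ge L_i/2$, so $e_t$ is eligible in call $i$. Let $C=C_i(e_t)$. Since
$D_i\subseteq Y_t$ and $e_t\notin Y_t$, we can apply~\eqref{eq:gain} with $a'=a_t$ and $Y=Y_t$. As $Y_t$ solves the Lagrangian
problem of call $t$, we obtain
\[
\lambda_tc(C)\ \ge\ f_t(Y_t\cup C)-f_t(Y_t)\ \ge\ \frac{\ell(e_t)}{2}\ >\ \frac{L_t}{4}.
\]
By our rule, $c(C_i)\ge c(C)$.
\end{proof}

Say that call $i$ is \emph{large} if $r_i\ge B/(8\gamma)$, and \emph{small} otherwise. The multiplier cannot drop much from one
small call to a later one.

\begin{claim}\label{cl:lambda}
If $i<t$ and both calls are small, then $\lambda_i<2\lambda_t$.
\end{claim}

\begin{proof}
Let $\rho=B-c(Y_t)$. By~\eqref{eq:cheap}, $\rho>B/2$. Since $s_t\ge0$, we have $\Delta\le f_t(Y_t)+\lambda_t\rho$. On the other
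hand, $a_t\le a_i$ and $D_i\subseteq Y_t$, so
\[
f_t(Y_t)\ \le\ f_i(Y_t)\ \le\ M_i+\lambda_ic(Y_t)\ =\ \Delta+s_i-\lambda_i\rho .
\]
Together these give $(\lambda_i-\lambda_t)\rho\le s_i<2\gamma\lambda_ir_i<\lambda_iB/4$. Hence $\lambda_i-\lambda_t<\lambda_i/2$.
\end{proof}

\begin{proofof}{Lemma~\ref{lm:budget}}
By Claim~\ref{cl:expensive}, every large call has $c(C_i)>B/(32\gamma)$. The sets $C_i$ are disjoint subsets of $F$, so fewer than
$32\gamma$ calls are large. As $K=64\gamma$, more than $32\gamma$ calls are small. Let $t$ be the last small call, and let $i<t$ be
any other small call. If $L_i\le L_t$, then $c(C_i)>r_t/4$ by Claim~\ref{cl:expensive}. If $L_i>L_t$, then $r_i>r_t/2$ by
Claim~\ref{cl:lambda}, and so $c(C_i)>r_i/4>r_t/8$. There are at least $32\gamma$ such calls $i$. Therefore $c(D_t)>4\gamma r_t$,
which contradicts~\eqref{eq:cheap}.
\end{proofof}

\begin{corollary}\label{cor:budget}
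The budget problem has a deterministic polynomial time $2$-approximation algorithm.
\end{corollary}

\begin{proof}
Suppose that the target profit is positive, and let $B^*$ be the optimal cost. By Lemma~\ref{lm:budget} with $\alpha=1$, or by the
initial minimum cut test, the algorithm reaches the target for every $b\ge2B^*$. Binary search over the integers in $[0,2c(E)]$ finds
a value $b$ at which the target is reached, such that it is missed at $b-1$. (It is missed at $0$.) Then $b-1<2B^*$, so $b\le2B^*$.
\end{proof}

\section{Profit Approximation}\label{sec:profit}

The remaining case is $\alpha\le3/4$, which includes the value $\alpha=1/2$ needed for the profit problem.

\begin{lemma}\label{lm:profit}
If $\alpha\le3/4$, then some recorded set has profit at least $\alpha\Delta$.
\end{lemma}

\begin{proof}
In each cut step we now choose an eligible edge with the \emph{longest lifetime}. Let $e'_i$ be the edge chosen in call $i$. It has
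the longest lifetime among all the edges of $F\setminus D_i$. The last pivot $e_K$ is one of these edges, so
$\ell(e'_i)\ge\ell(e_K)>L_K/2$. Applying~\eqref{eq:gain} with $a'=a_K$ and $Y=D_i$ gives
\[
f_K(D_{i+1})-f_K(D_i)>\frac{L_K}{4}\qquad\text{for }1\le i<K .
\]
Summing, we get $f_K(Y_K)\ge f_K(D_K)>(K-1)L_K/4>4\gamma L_K$, which contradicts Lemma~\ref{lm:fail}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Lemmas~\ref{lm:budget} and~\ref{lm:profit} cover all values of $\alpha$, and $\alpha=\min\{1,b/(2c(F))\}$. The running time was
bounded in Section~\ref{sec:search}.
\end{proofof}

\begin{corollary}\label{cor:profit}
The profit problem and the total weight problem have deterministic polynomial time $2$-approximation algorithms.
\end{corollary}

\begin{proof}
Run the algorithm with $b$ equal to the given budget, and let $F$ be optimal. Then $p_G(X)\ge p_G(F)/2$, and so
$\MST(G\setminus X)\ge\MST(G)+p_G(F)/2\ge\MST(G\setminus F)/2$.
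\end{proof}

\section{Optimality and a Faster Algorithm}\label{sec:remarks}

\subsection{The factor \boldmath$2$ is optimal}

Assume the Small Set Expansion Hypothesis~\cite{RS10} and $\mathrm{P}\ne\mathrm{NP}$, and fix $0<\varepsilon<1$. It is known that there is
then no polynomial time $(2-\varepsilon)$-approximation for minimum $k$-cut~\cite{Man18}, nor for the total weight
problem~\cite{LWWY26}. These results transfer directly.

\begin{theorem}\label{thm:hard}
Under these assumptions, neither the budget problem nor the profit problem has a polynomial time $(2-\varepsilon)$-approximation
algorithm.
\end{theorem}

\begin{proof}
As in Corollary~\ref{cor:profit}, an approximation of the profit is an approximation of the total weight with the same factor.

For the budget problem we use the standard encoding of graph disconnection (see~\cite{Zen15}). Let $G_0=(V,E_0)$ be an instance of
minimum $k$-cut with edge costs $c$ and $\kappa(G_0)<k\le|V|$. Give the edges of $E_0$ weight $0$, and add a spanning tree on $V$ whose
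edges have weight $1$ and cost $2c(E_0)+1$. A set $X\subseteq E_0$ has profit $\kappa(G_0\setminus X)-\kappa(G_0)$. With the target
$k-\kappa(G_0)$, the feasible subsets of $E_0$ are exactly the sets whose removal leaves at least $k$ components. A solution within a factor of $2$
of the optimum contains no added edge.
\end{proof}

\subsection{A constant factor without enumeration}

A single rounding step already improves the logarithmic guarantees, if the delays are chosen by connectivity.

\begin{theorem}\label{thm:fast}
The profit problem can be approximated within a factor of $54$ using $O(m\log m)$ minimum cut computations and one application of
Corollary~\ref{cor:round}. The same holds for the budget problem, at the expense of a binary search over the budget.
\end{theorem}

\begin{proof}
Let $F$ have cost at most $B$ and profit $\Delta$. If $G$ has a cut of cost at most $B$, return it. Otherwise, let $a(e)$ be the least
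$t\ge0$ such that every cut of $G_{w(e)+t}$ that separates the endpoints of $e$ costs more than $B$. It can be found by binary search
over the weights. The state $(\emptyset,a)$ is consistent with $F$, so $M+\lambda B\ge\Delta$ for every $\lambda\ge0$. Also $M\ge0$.
Corollary~\ref{cor:round} gives a set $X$ of cost at most $b$ with
\[
p_G(X)\ \ge\ M+\frac{\lambda b}{2}-\gamma L .
\]
If $L>0$, then the pivot $e$ crosses a set $S$ such that the edges of $G$ of weight less than $w(e)+L$ that cross $S$ form a set $C$ of
cost at most $B$. By the definition of $a$, no backup edge of weight less than $w(e)+L$ crosses $S$. Lemma~\ref{lm:cut} then gives
$p_G(C)\ge L$ and $L\le f_a(R_1\cup C)-f_a(R_1)\le\lambda B$. If $L=0$, these inequalities hold with $C=\emptyset$.

For the profit problem take $b=B$. Then $\Delta\le2p_G(X)+2\gamma p_G(C)$, so the better of $X$ and $C$ has profit at least
$\Delta/54$. For the budget problem take $b=54B$, and return $E$ if $b\ge c(E)$. Otherwise
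$p_G(X)\ge M+27\lambda B-26\lambda B\ge\Delta$. Thus the target is reached whenever $B$ is at least the optimal cost, and we search over
$B$ as in Corollary~\ref{cor:budget}.
\end{proof}

\appendix
\section{Proofs Appendix}\label{appendix:A}

\begin{proofof}{Lemma~\ref{lm:cut}}
For $w(e)\le\theta'<\theta$, the endpoints of $e$ are connected in $H_{\theta'}$ and disconnected in $H_{\theta'}\setminus X$. So the
integrand in~\eqref{eq:integral} is at least $1$ on this range, and it is non-negative elsewhere.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:backup}}
The backup edges form a connected graph, so $f_a$ is finite. The graphs $G^a_\theta$ and $G_\theta$ have the same components, so
\[
f_a(X)=\int_0^\infty\bigl(\kappa(G^a_\theta\setminus X)-\kappa(G_\theta)\bigr)\,d\theta .
\]
The integrand is non-negative, it is non-decreasing in $X$ and in $a$, and it is at most $\kappa(G_\theta\setminus X)-\kappa(G_\theta)$. The
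number of components of a graph is $n$ minus the rank of its edge set in the graphic matroid. Rank is sub-modular, so the integrand is
super-modular in $X$. The last assertion follows from the definition of profit.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:bipoint}}
For any given $\lambda$, Theorem~\ref{thm:edmonds} finds a maximizer of~\eqref{eq:lagrange}. The set $E$ is a maximizer for $\lambda=0$, and
$D$ is a maximizer for $\lambda=nW+1$. By bisection we find $0\le\lambda^-<\lambda^+<\lambda^-+c(E)^{-2}$, a maximizer $R_2$ for
$\lambda^-$, and a maximizer $R_1$ for $\lambda^+$, with $c(R_1)\le b<c(R_2)$.

Put $h=f_a-\lambda^-c$. The optimality of $R_2$, super-modularity, and the optimality of $R_1$ give, in this order,
\[
0\ \ge\ h(R_1\cup R_2)-h(R_2)\ \ge\ h(R_1)-h(R_1\cap R_2)\ \ge\ (\lambda^+-\lambda^-)\,c(R_1\setminus R_2).
\]
Hence $R_1\subset R_2$.

As a function of $\lambda$, the maximum $M$ is the upper envelope of lines with integer coefficients and slopes in $[-c(E),0]$. Its
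breakpoints are rationals with denominators at most $c(E)$, so at most one of them lies in $[\lambda^-,\lambda^+]$. One does lie there,
because $c(R_1)\ne c(R_2)$. Both sets are maximizers at this breakpoint, which is
$\lambda=\bigl(f_a(R_2)-f_a(R_1)\bigr)/\bigl(c(R_2)-c(R_1)\bigr)$.
\end{proofof}

\end{document}
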